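# Generalized eigenfunctions of multi-dimensional quantum walks up to the sharp Coulomb threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komatsu, Konno, Morioka and Segawa characterized the generalized eigenfunctions of a quantum walk on $\mathbb Z^d$ whose coin is the identity outside a finite set and satisfies a determinant condition. We remove both assumptions. Our characterization holds in every dimension and at every point of the unit circle. It allows all short-range perturbations, arbitrary diagonal phases, and amplitudes of size $\kappa/|x|$ for changing axis, for any $\kappa<1/2$. For the same class we prove a Rellich theorem, a uniform limiting absorption principle and asymptotic completeness. For $d\ge2$ the constant $1/2$ is sharp for the characterization, the Rellich theorem and the limiting absorption principle. A second sharp constant, $\kappa=1$, is the threshold for $\ell^2$ eigenfunctions of infinite support.

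## 1. Introduction

### 1.1 Setting

Let $\mathcal D=\{\pm e_1,\dots,\pm e_d\}$. On sequences $u:\mathbb Z^d\to\mathbb C^{\mathcal D}$ consider
$$U=SC,\qquad (Su)_p(x)=u_p(x-p),\qquad (Cu)(x)=C(x)u(x),$$
where each $C(x)=(c_{pq}(x))$ is unitary. Let $\mathbb T$ be the unit circle, with normalized arc length $dz$. For lattice points, $|x|=|x_1|+\dots+|x_d|$. A *line* is a lattice line parallel to a coordinate axis.

Write $u^j=(u_{e_j},u_{-e_j})$. For a $\mathcal D\times\mathcal D$ matrix $G$, let $G_{jk}$ be its $2\times2$ block with rows $\pm e_j$ and columns $\pm e_k$.

Oriented lines are indexed by $\Lambda=\{(p,y)\in\mathcal D\times\mathbb Z^d: p\cdot y=0\}$. Put $\mathfrak h=\ell^2(\Lambda)$ and
$$u[n]_{(p,y)}=u_p(y+np),\qquad\text{so that}\quad (Su)[n]=u[n-1].$$
Let $I_0=\{0\}$ and $I_k=\{n:2^{k-1}\le|n|<2^k\}$. The anisotropic Agmon–Hörmander spaces of [1] (see also [2]) have norms
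$$\|f\|_{\mathcal B}=\sum_k2^{k/2}\Big(\sum_{n\in I_k}\|f[n]\|^2\Big)^{1/2},\qquad 
\|u\|_{\mathcal B^*}=\sup_k2^{-k/2}\Big(\sum_{n\in I_k}\|u[n]\|^2\Big)^{1/2}.$$
We also use
$$\|f\|_Y^2=\sum_j\sum_{L\parallel e_j}\Big(\sum_{x\in L}|f^j(x)|\Big)^2,\qquad
\|u\|_X^2=\sum_j\sum_{L\parallel e_j}\sup_{x\in L}|u^j(x)|^2,\qquad
s_N(u)^2=\sum_{|x|=N}|u(x)|^2 .$$
The space $X$ is the dual of $Y$ under the $\ell^2$ pairing $(\cdot,\cdot)$, which is linear in its first entry. The operators $S^{\pm1}$ are bounded on $X$ and $Y$. By the Minkowski and Cauchy–Schwarz inequalities,
$$\mathcal B\subset Y\subset\ell^2\subset X\subset\mathcal B^*$$
with continuous inclusions.

### 1.2 Previous results

Komatsu, Konno, Morioka and Segawa [1] assume that $C(x)=I$ outside a finite box and that
$$\det\big(c_{e_j,e_k}(x)\big)_{j,k=1}^d\neq0\quad\text{for all }x,\tag{D}$$
together with the same condition for the directions $-e_j$. With proofs written for $d=2$, they show that the $\mathcal B^*$ solutions of $Uu=zu$ form the range of the adjoint of a distorted Fourier transform [1, Theorem 4.15]. They identify the scattering matrix in the asymptotics of these solutions, and show that scattered waves stay in finitely many corridors.

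For finitely supported perturbations, resonances are studied in [3]. On finite graphs with tails, generalized eigenfunctions and the scattering matrix are defined on the whole circle in [4].

For perturbations of infinite support, Asch, Bourget and Joye [5, Theorem 3.4] use Mourre theory under the condition
$$\int_1^\infty\sup_{ar\le|x|\le br}\|C(x)-I\|\,dr<\infty\quad\text{for some }0<a<b.\tag{1}$$
Away from thresholds they obtain local finiteness of the point spectrum, absence of singular continuous spectrum and a limiting absorption principle. They allow general translation-invariant backgrounds, which we do not treat. An abstract stationary scattering theory for unitary operators is given in [6].

For $d=1$, generalized eigenfunctions for decaying perturbations are constructed in [7, 8, 9], and Wada [10] shows that wave operators can fail to exist at the rate $1/|x|$.

To my knowledge, for $d\ge2$ the characterization of [1] has not been extended to perturbations of infinite support, even under (1).

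### 1.3 Results

We consider coins of the form
$$C(x)=\Omega(x)+G(x)+H(x),$$
where $\Omega(x)$ is an arbitrary diagonal unitary matrix and $G_{jj}(x)=0$ for all $j$. Thus $G$ contains only amplitudes for changing axis. Put
$$\|G(x)\|_*=\max_j\max\Big\{\sum_k\|G_{jk}(x)\|,\ \sum_k\|G_{kj}(x)\|\Big\},$$
which is the operator norm when $d=2$. Define
$$\kappa_N=\sup_{|x|\ge N}(|x|+3)\|G(x)\|_*,\qquad 
\eta_N=\sup_{L}\sum_{x\in L,\ |x|\ge N}\|H(x)\|,$$
where $L$ runs over all lines, and
$$\kappa_\infty=\lim_N\kappa_N=\limsup_{|x|\to\infty}|x|\,\|G(x)\|_*.$$

**Hypothesis $(\mathrm H_\alpha)$.** $\kappa_\infty<\alpha$ and $\eta_N\to0$.

A line meets each sphere $\{|x|=n\}$ at most twice. Hence $(\mathrm H_\alpha)$ holds in both of the following cases.

* $\|C(x)-I\|\le b_{|x|}$ with $\sum b_n<\infty$. Take $\Omega=I$ and $G=0$. This case includes (1), as one sees by averaging over $r$.
* $|c_{p,-p}(x)|\le b_{|x|}$ with $\sum b_n<\infty$, and the matrix $G$ formed by the off-diagonal blocks of $C$ has $\kappa_\infty<\alpha$. Let $\Omega$ consist of the phases of the $c_{pp}$, and use $1-|c_{pp}|\le\sum_{q\ne p}|c_{pq}|^2$.

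**Theorem 1 (Rellich theorem).** *Let $1/2\le\alpha<1$ and assume $(\mathrm H_\alpha)$. There is $R$ such that, for all $z\in\mathbb T$, every solution of $Uu=zu$ with*
$$\liminf_{N\to\infty}N^{\alpha-1/2}s_N(u)=0$$
*vanishes for $|x|\ge R$. In particular, all $\ell^2$ eigenfunctions of $U$ are supported in $\{|x|<R\}$, and together they span a finite-dimensional space. If (D) holds, $U$ has no eigenvalues.*

Let $E_z=\ker_{\ell^2}(U-z)$. Let $\Pi$ be the orthogonal projection onto $\bigoplus_zE_z$, and put $Q=1-\Pi$. By Theorem 1, $\Pi$ and $Q$ act on arbitrary sequences and commute with $U$.

Let $J$ be multiplication by the phases defined by $J[0]_\lambda=1$ and $J[n+1]_\lambda=\Omega[n]_\lambda J[n]_\lambda$. Then $S\Omega=JSJ^*$, and $J=1$ when $\Omega=I$. For a given $z\in\mathbb T$ define
$$\gamma_\pm u=\lim_{n\to\pm\infty}z^n(J^*u)[n]$$
whenever the limit exists in the norm of $\mathfrak h$. These are the outgoing ($+$) and incoming ($-$) amplitudes of $u$. Finally, $(F_0f)(z)=\sum_nz^n(J^*f)[n]$ defines a unitary map $F_0:\ell^2\to L^2(\mathbb T;\mathfrak h)$.

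**Theorem 2 (main theorem).** *Let $d\ge1$ and assume $(\mathrm H_{1/2})$. The following hold for every $z\in\mathbb T$, including eigenvalues, with $K$ independent of $z$.*

**(a)** *For a solution of $Uu=zu$, the conditions $u\in\mathcal B^*$, $\liminf s_N(u)<\infty$ and $u\in X$ are equivalent. They imply that $\gamma_\pm u$ exist.*

**(b)** *For each sign and each $\phi\in\mathfrak h$ there is exactly one such solution $u=\Gamma_\pm(z)\phi$ with $\gamma_\pm u=\phi$ and $\Pi u=0$. It satisfies $\|u\|_X\le K\|\phi\|$, and*
$$\{u\in\mathcal B^*:Uu=zu\}=\Gamma_\pm(z)\mathfrak h\oplus E_z .$$
*The operators $F_\pm(z):Y\to\mathfrak h$ defined by $(F_\pm(z)f,\phi)=(f,\Gamma_\pm(z)\phi)$ map $\mathcal B$ onto $\mathfrak h$.*

**(c)** *The operator $\Sigma(z)=\gamma_+\Gamma_-(z)$ is unitary on $\mathfrak h$ and strongly continuous in $z$. Every $\mathcal B^*$ solution satisfies $\gamma_+u=\Sigma(z)\gamma_-u$. The vector $(\Sigma(z)-1)\phi$ vanishes on each line along which $C=\Omega$, and*
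$$\|1_{\{|y|\ge N\}}(\Sigma(z)-1)\|\le K(\kappa_N+\eta_N).$$
*In particular, $\Sigma(z)-1$ is compact if $\kappa_\infty=0$.*

**(d)** *We have $\sup_{|\zeta|\ne1}\|(U-\zeta)^{-1}Q\|_{Y\to X}<\infty$. For $f\in Y$, the function $(U-\zeta)^{-1}Qf$ extends weak-$*$ continuously to $\mathbb T$ from either side. Write $R_+(z)f$ for its limit from inside and $R_-(z)f$ for its limit from outside. Then $R_\pm(z)f$ is the unique $u\in X$ with $(U-z)u=Qf$, $\Pi u=0$ and $\gamma_\pm u=0$.*

**(e)** *$U$ has no singular continuous spectrum. The maps $(F_\pm f)(z)=F_\pm(z)f$ extend to unitary maps $Q\ell^2\to L^2(\mathbb T;\mathfrak h)$ which turn $U$ into multiplication by $z$. The wave operators*
$$W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}U^{-t}(S\Omega)^t$$
*exist, equal $F_\pm^*F_0$, and have range $Q\ell^2$. The operator $F_0W_+^*W_-F_0^*$ is multiplication by $\Sigma(z)$.*

Under the assumptions of [1] we have $\Pi=0$ and $J=1$, and $(2\pi)^{-1/2}F_-(e^{i\theta})$ is the operator called $\mathcal F^{(+)}(\theta)$ there. So (b) contains the main theorem of [1], and (c) contains its corridor theorem.

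**Theorem 3 (sharpness).** *Fix $z\in\mathbb T$ and $0<\varepsilon\le1/2$.*

**(a)** *Let $d\ge2$ and $1/2\le\alpha\le1$. There is a coin with*
$$\Omega=I,\qquad \sup_x\|C(x)-I\|\le\varepsilon,\qquad \|H(x)\|=O(|x|^{-2}),\qquad\kappa_\infty=\alpha,$$
*and a solution of $Uu=zu$ with $s_N(u)\asymp N^{1/2-\alpha}/\log N$. For $\alpha=1$ this is an $\ell^2$ eigenfunction of infinite support.*

**(b)** *For $\alpha=1/2$, this solution lies in $X\setminus\ell^2$ and has $\gamma_\pm u=0$, so Theorem 2(b) fails. Moreover, $U$ has no eigenvalues, yet*
$$\sup_{|\zeta|\neq1}\|(U-\zeta)^{-1}\|_{\mathcal B\to\mathcal B^*}=\infty .$$

**(c)** *Let $d\ge1$, $b_n\ge0$ and $\sum b_n=\infty$. There is a coin with $\|C(x)-I\|\le\min(b_{|x|},\varepsilon)$ and a solution $u\in X\setminus\ell^2$ of $Uu=zu$ with $\gamma_\pm u=0$.*

Thus the characterization holds for all coins with $\|C(x)-I\|\le b_{|x|}$ if and only if $\sum b_n<\infty$. For amplitudes that change the axis, the exact threshold is $1/(2|x|)$. We do not claim that $1/2$ is sharp for Theorem 2(e).

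At Coulomb decay the perturbation need not be compact from $X$ to $Y$, so the compactness argument of [1] is unavailable. Instead we sum the equation along rays pointing away from the origin, regardless of the direction of propagation. A Hardy inequality then bounds a solution by its incoming and outgoing amplitudes together, and conservation of flux eliminates one of the two.

**Reduction to $\Omega=I$.** We use a standard gauge transformation (compare [5, 9]). We have $J^*UJ=SC'$ with $C'=I+J^*\Omega^*(G+H)J$. Multiplication by diagonal unitaries changes none of the norms above. So from now on
$$\Omega=I,\qquad J=1,\qquad V:=C-I=G+H.$$

## 2. A Hardy inequality along lines

Fix $1/2\le\alpha<1$. For integers $t,m\ge1$ put
$$\rho(t,m)=\frac{m^\alpha t^{\alpha-1}}{t+m},\qquad \sigma(t,m)=\frac{t^\alpha m^{\alpha-1}}{t+m}.$$

**Lemma 4.** *For $g\ge0$ and $m\ge1$,*
$$\sum_{t\ge1}\rho(t,m)\Big(\sum_{s\ge t}\frac{g(s)}{s+m+1}\Big)^2\le\frac1{\alpha^2}\sum_{s\ge1}\sigma(s,m)g(s)^2 .$$

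*Proof.* This is a Schur test. We have
$$\sum_{s\ge t}\frac{(s+m)^{1-\alpha}}{(s+m+1)^{2}}\le\sum_{s\ge t}(s+m+1)^{-1-\alpha}\le\frac{(t+m)^{-\alpha}}\alpha .$$
By Cauchy–Schwarz, the left side of the claim is therefore at most
$$\frac1\alpha\sum_{s\ge1}g(s)^2(s+m)^{\alpha-1}\sum_{t=1}^s\frac{m^\alpha t^{\alpha-1}}{(t+m)^{1+\alpha}} .$$
The last summand decreases in $t$. So the inner sum is at most the integral over $(0,s)$, which equals $\alpha^{-1}m^{\alpha-1}s^\alpha(s+m)^{-\alpha}$. ∎

For $x\in\mathbb Z^d$ set
$$t_j=|x_j|+1,\qquad m_j=|x|-|x_j|+1,\qquad r=t_j+m_j=|x|+2,\qquad\mu=r^{\alpha-1/2},$$
and let $\rho_j=\rho(t_j,m_j)$, $\sigma_j=\sigma(t_j,m_j)$. If $j\ne k$, then $t_j\le m_k$ and $t_k\le m_j$. Since $0<\alpha<1$, this gives the key comparison
$$\sigma_j(x)\le\rho_k(x)\qquad(j\neq k).\tag2$$

On a line $L\parallel e_j$ the number $m_j$ is constant. The variable $t_j$ runs through $1,2,\dots$ on the half-line $x_j\ge0$, and through $2,3,\dots$ on the half-line $x_j<0$. For $0<c<1$,
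$$\sum_{t\ge1}\frac{m^ct^{c-1}}{(t+m)^{2c}}\le\int_0^\infty\frac{m^ct^{c-1}}{(t+m)^{2c}}\,dt=\mathrm B(c,c),$$
where $\mathrm B$ is the beta function. Taking $c=\alpha$ and $c=1-\alpha$ gives
$$\sum_{x\in L}\frac{\rho_j}{\mu^2}\le\beta^2,\qquad\sum_{x\in L}\frac{\mu^2}{r^2\sigma_j}\le\beta^2,\qquad\beta^2:=2\mathrm B(1-\alpha,1-\alpha).\tag3$$

We now work with nonnegative families $a=(a_j(x))_{j=1}^d$, such as $\langle u\rangle:=(|u^j|)_j$. Their $X$ and $Y$ norms are defined with $a_j$ in place of $|u^j|$. Put $\|a\|_\rho^2=\sum_{x,j}\rho_ja_j^2$.

Let $e(x,j)=e_j$ if $x_j\ge0$, and $e(x,j)=-e_j$ otherwise. Define
$$(Aa)_j(x)=\sum_{s\ge0}a_j\big(x+s\,e(x,j)\big),\qquad (Ma)_j=\sum_k\|G_{jk}\|a_k,\qquad (M'a)_j=\|H\|\Big(\sum_ka_k^2\Big)^{1/2}.$$
Then $\langle Vu\rangle\le M\langle u\rangle+M'\langle u\rangle$ pointwise.

**Lemma 5.** *For every $a\ge0$,*
$$\|a\|_\rho\le\beta\|\mu a\|_X,\qquad\|\mu Aa\|_X\le\|\mu a\|_Y.\tag4$$
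*If $a$ vanishes for $|x|<N$, then*
$$\|AMa\|_\rho\le\frac{\kappa_N}\alpha\|a\|_\rho,\qquad\|\mu Ma\|_Y\le\beta\kappa_N\|a\|_\rho,\qquad\|\mu M'a\|_Y\le\sqrt d\,\eta_N\|\mu a\|_X.\tag5$$

*Proof.* The first bound in (4) follows from (3). The second holds because $\mu$ is nondecreasing along the rays defining $A$.

Put $g_j=(r+1)(Ma)_j$. Cauchy–Schwarz and the row sums of $G$ give $g_j^2\le\kappa_N(r+1)\sum_k\|G_{jk}\|a_k^2$. Only terms with $k\ne j$ occur. By (2) and the column sums of $G$,
$$\sum_j\sigma_jg_j^2\le\kappa_N^2\sum_k\rho_ka_k^2\quad\text{at every }x.\tag6$$
Applying Lemma 4 on each half-line and summing gives the first bound in (5).

For any subset $L'$ of a line parallel to $e_j$,
$$\Big(\sum_{L'}\mu\,(Ma)_j\Big)^2\le\Big(\sum_{L'}\frac{\mu^2}{r^2\sigma_j}\Big)\Big(\sum_{L'}\sigma_jg_j^2\Big).\tag7$$
Together with (3) and (6), this gives the second bound.

Finally,
$$\Big(\sum_L\mu(M'a)_j\Big)^2\le\eta_N\sum_L\|H\|\,\mu^2\sum_ka_k^2 .$$
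Summing over $j$ and $L\parallel e_j$ gives at most $d\,\eta_N\sum_k\sum_x\|H\|\mu^2a_k^2$. For each $k$, group the sum over $x$ into lines parallel to $e_k$. The result is at most $d\,\eta_N^2\|\mu a\|_X^2$. ∎

## 3. The exterior estimate and Theorem 1

Assume $(\mathrm H_\alpha)$. Fix $R\ge1$ so large that
$$\kappa_R<\alpha,\qquad K_0\sqrt d\,\eta_R\le\tfrac12,\qquad\text{where }K_0=1+\frac{\beta^2\kappa_R}{1-\kappa_R/\alpha}.$$
For $R\le\nu\le\infty$ put $V_\nu=1_{\{|x|\le\nu\}}V$ and $U_\nu=S(I+V_\nu)$. These are unitary walks, and $U_\infty=U$. Constants $K$ below are independent of $\nu$, $N$ and $z\in\mathbb T$.

The equation $(U_\nu-z)u=f$ is equivalent to
$$z\,u_p(x+p)=u_p(x)+q_p(x),\qquad q=V_\nu u-S^{-1}f.\tag8$$

**Proposition 6.** *Let $u$ be any sequence with $(U_\nu-z)u=f$. For $N\ge R$,*
$$\|\mu\,1_{\{R\le|x|\le N\}}u\|_X\le K\big(N^{\alpha-1/2}s_N(u)+\|\mu S^{-1}f\|_Y\big).$$

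*Proof.* We may assume the right side is finite. Let $R\le|x|\le N$, $e=e(x,j)$ and $l=N-|x|$. Then $|x+se|=|x|+s$ for $s\ge0$. Iterating (8) gives
$$u_e(x)=z^lu_e(x+le)-\sum_{s=0}^{l-1}z^sq_e(x+se),$$
$$u_{-e}(x)=z^{-l}u_{-e}(x+le)+\sum_{s=1}^lz^{-s}q_{-e}(x+se).$$
Since $|z|=1$, the triangle inequality in $\mathbb C^2$ yields
$$|u^j(x)|\le|u^j(x+le)|+\sum_{s=0}^l|q^j(x+se)|.$$
Put $a=1_{\{R\le|x|\le N\}}\langle u\rangle$ and $a^0=1_{\{|x|=N\}}\langle u\rangle+\langle S^{-1}f\rangle$. We have shown that
$$a\le A(a^0+M'a)+AMa .$$

Let $\Theta=\|\mu a^0\|_Y+\sqrt d\,\eta_R\|\mu a\|_X$. All norms of $a$ are finite, because $a$ has finite support. Lemma 5 gives
$$\|a\|_\rho\le\beta\Theta+\frac{\kappa_R}\alpha\|a\|_\rho,\qquad\|\mu a\|_X\le\Theta+\beta\kappa_R\|a\|_\rho .$$
Hence $\|\mu a\|_X\le K_0\Theta$. By the choice of $R$, it follows that $\|\mu a\|_X\le2K_0\|\mu a^0\|_Y$.

Each line meets $\{|x|=N\}$ at most twice, so
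$$\|\mu a^0\|_Y\le\sqrt2\,(N+2)^{\alpha-1/2}s_N(u)+\|\mu S^{-1}f\|_Y .\qquad∎$$

**Proof of Theorem 1.** Apply Proposition 6 with $f=0$ along a sequence of $N$ realizing the lower limit. This proves the first assertion. If $u\in\ell^2$, then $\liminf Ns_N(u)^2=0$, so that assertion applies to $u$.

For the last assertion we use the unique continuation argument of [1]. Suppose $u\neq0$ is a finitely supported solution, and choose $x\in\operatorname{supp}u$ maximizing $x_1+\dots+x_d$. Then $u(x+e_j)=0$ for all $j$. Therefore
$$z\,u_{-e_j}(x)=(Cu)_{-e_j}(x+e_j)=0,$$
and consequently
$$\sum_kc_{e_j,e_k}(x)u_{e_k}(x)=(Cu)_{e_j}(x)=z\,u_{e_j}(x+e_j)=0 .$$
Under (D) this forces $u(x)=0$, a contradiction. ∎

The support statement applies to every $U_\nu$ with the same $R$. These operators agree on sequences supported in $\{|x|<R\}$. Hence **all the $U_\nu$ have the same eigenspaces $E_z$ and the same projection $\Pi$.**

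## 4. The boundary value problem at infinity

In Sections 4 and 5 we take $\alpha=1/2$, so $\mu=1$ and $\beta^2=2\pi$. Lemma 5 gives
$$\|1_{\{|x|\ge N\}}V_\nu u\|_Y\le(2\pi\kappa_N+\sqrt d\,\eta_N)\|u\|_X.\tag9$$
With $N=0$, this shows that $V_\nu:X\to Y$ is bounded.

By (6), (7) and the convergence of the second series in (3), each fixed line $L\parallel e_j$ satisfies
$$\sum_{x\in L,\ |x|\ge N}|(V_\nu u)^j(x)|\le\epsilon_L(N)\|u\|_X,\qquad\epsilon_L(N)\to0\ \text{ as }N\to\infty,\tag{10}$$
where $\epsilon_L$ does not depend on $u$ or $\nu$. Here the contribution of $H$ is at most $\eta_N\|u\|_X$.

Let $X_z=\{u\in X:(S-z)u\in Y\}$. By (9), $S$ may be replaced by any $U_\nu$ in this definition.

**Lemma 7.** *Let $u,v\in X_z$, $f=(U_\nu-z)u$ and $g=(U_\nu-z)v$. Then $\gamma_\pm u$ exist, and*
$$\lim_{N\to\infty} s_N(u)^2=\|\gamma_+u\|^2+\|\gamma_-u\|^2,\tag{11}$$
$$(\gamma_-u,\gamma_-v)-(\gamma_+u,\gamma_+v)=z(u,g)+\bar z(f,v)+(f,g).\tag{12}$$

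*Proof.* Equation (8) reads
$$z^{n+1}u[n+1]-z^nu[n]=z^nq[n],\qquad q\in Y.\tag{13}$$
So the limits exist componentwise. They exist in $\mathfrak h$ by dominated convergence, since $\sum_\lambda\sup_n|u[n]_\lambda|^2\le2\|u\|_X^2$.

For $N>|y|$, the oriented line $\lambda=(p,y)$ meets $\{|x|=N\}$ at $n=\pm(N-|y|)$. The same domination therefore gives (11).

Since the coin is unitary, at each $x$ the vectors $S^{-1}(zu+f)(x)$ and $S^{-1}(zv+g)(x)$ have the same inner product as $u(x)$ and $v(x)$. Sum the difference of these inner products over $|x|\le N$. The terms containing $f$ or $g$ converge to the right side of (12). The other terms telescope along oriented lines to
$$\sum_{\lambda=(p,y),\ |y|\le N}\Big((u\bar v)[N-|y|+1]_\lambda-(u\bar v)[\,|y|-N\,]_\lambda\Big).$$
This tends to $(\gamma_+u,\gamma_+v)-(\gamma_-u,\gamma_-v)$, which proves (12). ∎

**Lemma 8.** *Let $f\in Y$, $z_i\to z$ in $\mathbb T$, and $\nu_i\to\infty$, where $\nu_i=\infty$ is allowed. Suppose $(u_i)$ is bounded in $X$ and $(U_{\nu_i}-z_i)u_i=f$. Then a subsequence converges pointwise to some $u\in X_z$ with $(U-z)u=f$. Along it, the amplitudes $\gamma_\pm u_i$, taken at $z_i$, converge weakly to $\gamma_\pm u$.*

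*Proof.* A diagonal argument gives a pointwise limit $u$, which lies in $X$ by Fatou's lemma. The equation passes to the limit. By (10) and (13), for each $\lambda$ the convergence $z_i^nu_i[n]_\lambda\to(\gamma_\pm u_i)_\lambda$ as $n\to\pm\infty$ is uniform in $i$. Hence $(\gamma_\pm u_i)_\lambda\to(\gamma_\pm u)_\lambda$. The amplitudes are bounded in $\mathfrak h$, so they converge weakly. ∎

**Proposition 9.** *Fix a sign, $z\in\mathbb T$ and $R\le\nu\le\infty$. For $\phi\in\mathfrak h$ and $f\in Y$ with $\Pi f=0$, the problem*
$$(U_\nu-z)u=f,\qquad\gamma_\pm u=\phi,\qquad\Pi u=0$$
*has exactly one solution $u\in X$. It satisfies $\|u\|_X\le K(\|\phi\|+\|f\|_Y)$.*

*Proof. Estimate and uniqueness.* Split a solution as $u=v+w$, where $v=1_{\{|x|<R\}}u$. Proposition 6 and (11) give
$$\|w\|_X\le K(\|\gamma_+u\|+\|\gamma_-u\|+\|f\|_Y).\tag{14}$$

The vector $v$ belongs to the finite-dimensional space of sequences supported in $\{|x|<R\}$ and annihilated by $\Pi$. This space contains no eigenvector of $U$. By compactness of its unit sphere and of $\mathbb T$, we have $\|v\|_X\le K\|(U-z)v\|_{\ell^2}$.

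The sequence $(U-z)v=(U_\nu-z)v=f-(U_\nu-z)w$ is supported in $\{|x|\le R\}$. Hence $\|v\|_X\le K(\|f\|_Y+\|w\|_X)$, and (14) holds with $u$ in place of $w$.

By (12),
$$\|\gamma_\mp u\|\le\|\gamma_\pm u\|+\|f\|_Y+\big(2\|u\|_X\|f\|_Y\big)^{1/2}.$$
Insert this bound and absorb $\|u\|_X$ by Young's inequality. This gives the estimate, and hence uniqueness.

*Existence for finite $\nu$.* Summation along lines in (13) shows that $u\mapsto((S-z)u,\gamma_\pm u)$ is a linear bijection $X_z\to Y\oplus\mathfrak h$. Since $U_\nu-S$ has finite rank, the map
$$u\mapsto((U_\nu-z)u,\gamma_\pm u)$$
has index zero. If $u$ is in its kernel, then so is $Qu$, and $Qu=0$ by uniqueness. So the kernel is $E_z$.

The range is contained in $\{f\in Y:f\perp E_z\}\oplus\mathfrak h$. This space has codimension $\dim E_z$, so it equals the range. Choose a preimage of $(f,\phi)$ and apply $Q$ to it.

*Existence for $\nu=\infty$.* The solutions for finite $\nu$ are bounded in $X$, so Lemma 8 applies. The condition $\Pi u=0$ survives pointwise limits because the eigenfunctions have finite support. ∎

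## 5. Proof of Theorem 2

**(a)** If $u\in\mathcal B^*$, then
$$\sum_{n\le N}s_n(u)^2\le\sum_{|n|\le N}\|u[n]\|^2=O(N),$$
so $\liminf s_N(u)<\infty$. For a solution, this implies $u\in X$ by Proposition 6. Finally, $X\subset\mathcal B^*$. The limits exist by Lemma 7.

**(b)** Proposition 9 with $f=0$ gives $\Gamma_\pm(z)$ and its bound. Any $\mathcal B^*$ solution $u$ has $\Pi u\in E_z$ and $Qu=\Gamma_\pm(z)\gamma_\pm u$. This gives the direct sum.

For $u=\Gamma_\pm(z)\phi$, identity (12) gives $\|\gamma_+u\|=\|\gamma_-u\|=\|\phi\|$. Thus
$$\|u\|_{\mathcal B^*}^2\ge\lim_{k\to\infty}2^{-k}\sum_{n\in I_k}\|u[n]\|^2=\|\phi\|^2 .$$
So the adjoint of $F_\pm(z):\mathcal B\to\mathfrak h$ is bounded below, and $F_\pm(z)$ is onto.

**(c)** The relation $\gamma_+u=\Sigma(z)\gamma_-u$ follows from (b). Applied to $u=\Gamma_+(z)\phi$, it shows that $\Sigma(z)$ is onto. By (12), $\Sigma(z)$ is isometric.

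Lemma 8 and uniqueness show that $\Gamma_\pm(z)\phi$ is pointwise continuous in $z$, and that $\Sigma(z)$ is weakly continuous. A weakly continuous family of unitaries is strongly continuous.

Summing (13) gives, componentwise,
$$(\Sigma(z)-1)\phi=\sum_nz^n\big(V\Gamma_-(z)\phi\big)[n].$$
This vanishes on every line along which $V=0$. All points of the line $(p,y)$ satisfy $|x|\ge|y|$, so (9) gives the stated bound. Compactness follows because $1_{\{|y|<N\}}$ has finite rank.

**(d)** Define $R_\pm(z)f$ by Proposition 9, with right side $Qf$ and $\phi=0$. By Lemma 8 and uniqueness, it is weak-$*$ continuous on $\mathbb T$. Here and below we use that a bounded sequence in $X$ converges weak-$*$ exactly when it converges pointwise.

The free resolvent $(S-\zeta)^{-1}$ is given by
$$(R^0_+(\zeta)f)[n]=\sum_{l\ge0}\zeta^lf[n+l+1]\quad(|\zeta|<1),$$
$$(R^0_-(\zeta)f)[n]=-\sum_{l\ge0}\zeta^{-l-1}f[n-l]\quad(|\zeta|>1).$$
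We treat $|\zeta|<1$. The other case is identical, with $1/\zeta$ as the variable and $\gamma_-$ in place of $\gamma_+$.

*The uniform bound.* Let $f,g$ have finite support, and let $\nu<\infty$. Let $\mathcal E$ be the space of sequences supported in a fixed ball containing $\operatorname{supp}Qf$ and $\{|x|\le\nu+1\}$. The operator
$$T(\zeta)=1+(U_\nu-S)R^0_+(\zeta)$$
acts on $\mathcal E$ as a matrix with polynomial entries. For $|\zeta|<1$ it is a restriction of the injective operator $(U_\nu-\zeta)(S-\zeta)^{-1}$, so it is invertible. Therefore
$$u_\zeta=R_+^0(\zeta)T(\zeta)^{-1}Qf$$
has entries rational in $\zeta$, and it equals $(U_\nu-\zeta)^{-1}Qf$ for $|\zeta|<1$.

For all but finitely many $z\in\mathbb T$ we have $\det T(z)\ne0$. For these $z$, we have $u_z\in X$, $(U_\nu-z)u_z=Qf$ and $\gamma_+u_z=0$. Also $\Pi u_z=0$, by continuity. Proposition 9 gives
$$|(u_z,g)|\le K\|f\|_Y\|g\|_Y .$$
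The rational function $(u_\zeta,g)$ thus has no pole in the closed disc. By the maximum principle, the same bound holds for $|\zeta|<1$.

As $\nu\to\infty$, $U_\nu\to U$ strongly, and so do the resolvents. Finitely supported sequences are dense in $Y$, so $\|(U-\zeta)^{-1}Q\|_{Y\to X}\le K$.

*Boundary values.* Let $f\in Y$, $|\zeta_i|<1$ and $\zeta_i\to z\in\mathbb T$. The sequence $u_i=(U-\zeta_i)^{-1}Qf$ is bounded in $X$, and $u_i=R^0_+(\zeta_i)(Qf-SVu_i)$. Hence
$$|u_i[n]_\lambda|\le\sum_{n'>n}\big|(Qf-SVu_i)[n']_\lambda\big| .$$
By (10), the right side tends to $0$ as $n\to+\infty$, uniformly in $i$. So every pointwise limit point $u$ satisfies $(U-z)u=Qf$, $\Pi u=0$ and $\gamma_+u=0$. By uniqueness, $u_i\to R_+(z)f$ in the weak-$*$ topology.

**(e)** Let $f\in Y$ and $\psi=Qf$. The Poisson integral of the spectral measure of $\psi$ is
$$\|\psi\|^2+2\operatorname{Re}\big[\zeta\,((U-\zeta)^{-1}\psi,\psi)\big],\qquad|\zeta|<1 .$$
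By (d) it extends continuously to the closed disc, so the measure is absolutely continuous. Since $QY$ is dense in $Q\ell^2$, there is no singular continuous spectrum.

With $u=R_+(z)f$, identity (12) shows that the density of this measure is
$$\|\psi\|^2+2\operatorname{Re}\big[z(u,\psi)\big]=\|\gamma_-u\|^2 .$$
Taking $v=\Gamma_-(z)\phi$ in (12) gives $(\gamma_-u,\phi)=\bar z\,(f,\Gamma_-(z)\phi)$, that is, $F_-(z)f=z\gamma_-u$. Also $\Gamma_-(z)=\Gamma_+(z)\Sigma(z)$, so $F_+(z)=\Sigma(z)F_-(z)$. Therefore
$$\int_{\mathbb T}\|F_\pm(z)f\|^2\,dz=\|Qf\|^2 .$$
Thus $F_\pm$ extend to partial isometries with initial space $Q\ell^2$. The relation $F_\pm U=zF_\pm$ follows from $U\Gamma_\pm(z)=z\Gamma_\pm(z)$.

Let $\delta$ be the standard basis vector of $\ell^2$ at position $(\lambda,n)$, and let $\mathbf 1_\lambda$ be the corresponding basis vector of $\mathfrak h$. Then $F_0\delta=z^n\mathbf 1_\lambda$, and
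$$(U^{-t}S^t\delta,\,F_\pm^*F_0\delta)=\int_{\mathbb T}\overline{z^{n+t}\big(\Gamma_\pm(z)\mathbf 1_\lambda\big)[n+t]_\lambda}\;dz .$$
By (b), the integrand is uniformly bounded and tends to $1$ as $t\to\pm\infty$. So the inner product tends to $1$. Both vectors in it have norm at most $1$, hence $U^{-t}S^t\delta\to F_\pm^*F_0\delta$ in norm.

It follows that $W_\pm$ exist and equal $F_\pm^*F_0$. They are isometries, so $F_\pm^*$ are isometries and $F_\pm$ are onto. Finally, $\operatorname{Ran}W_\pm=\operatorname{Ran}F_\pm^*=Q\ell^2$, and $F_0W_+^*W_-F_0^*=F_+F_-^*$ is multiplication by $\Sigma(z)$. ∎

## 6. Proof of Theorem 3

Following the idea of von Neumann and Wigner [11], we choose the solution first and then the coin.

It suffices to treat $z=1$. Indeed, if $(Du)[n]=z^{-n}u[n]$, then $SD=zDS$. So $SCu=u$ implies $S(DCD^{-1})Du=zDu$, and all relevant norms are unchanged.

**(a)** Let $h_n=(n+n_0)^{-\alpha}/\log(n+n_0)$, with $n_0$ large. For $x$ in the plane $\mathbb Z^2\times\{0\}$ and $p\in\{\pm e_1,\pm e_2\}$, put
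$$u_p(x)=h_{\max(|x|,|x-p|)}.\tag{15}$$
All other components are zero. The coin will be the identity off this plane and on the remaining directions.

Since $u_p(x+p)=u_{-p}(x)$, the equation $Uu=u$ says that
$$(C(x)u(x))_p=u_{-p}(x)\quad\text{for all }p,x.$$
For $|x|=n$, the value (15) is $h_n$ if $p\cdot x>0$, and $h_{n+1}$ otherwise. We define the coin in three cases.

*The origin.* Take $C(0)=I$.

*Points with $x_1x_2\ne0$.* Let $p_i=\operatorname{sgn}(x_i)e_i$. On each of the coordinate pairs $(p_1,-p_2)$ and $(p_2,-p_1)$, the coin must send $(h_n,h_{n+1})$ to $(h_{n+1},h_n)$. On each pair use the rotation through the angle
$$\tau_n=2\arctan\frac{h_n-h_{n+1}}{h_n+h_{n+1}}.\tag{16}$$

*Points $x=np$ with $n\ge1$.* Let $p'$ be a direction in the plane perpendicular to $p$. With $\mathbf e_p$ the standard basis of $\mathbb C^{\mathcal D}$, put
$$\xi=\frac{\mathbf e_p-\mathbf e_{-p}}{\sqrt2},\qquad\xi'=\frac{\mathbf e_{p'}+\mathbf e_{-p'}}{\sqrt2}.$$
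The coordinates of $u(x)$ along $\xi$ and $\xi'$ are $(h_n-h_{n+1})/\sqrt2$ and $\sqrt2\,h_{n+1}$. The coin must change the sign of the first coordinate and preserve the rest of $u(x)$. This is achieved by the identity on $\{\xi,\xi'\}^\perp$ and a rotation of $\operatorname{span}(\xi,\xi')$ through the angle
$$\tau_n'=2\arctan\frac{h_n-h_{n+1}}{2h_{n+1}}.$$

In the last two cases, the blocks $C_{12}$ and $C_{21}$ have norm $\sin\tau_n$ and $\sin\tau'_n$ respectively. The diagonal blocks are $I+O(n^{-2})$. Both $n\tau_n$ and $n\tau_n'$ tend to $\alpha$, and all angles are at most $\varepsilon$ if $n_0$ is large.

Let $G$ consist of the off-diagonal blocks. Then $\kappa_\infty=\alpha$ and $\|H(x)\|=O(|x|^{-2})$. Finally, $s_N(u)^2\asymp Nh_N^2$, as required.

**(b)** For $\alpha=1/2$ we have $\sum h_n^2<\infty$ and $\sum nh_n^2=\infty$. On a line of the plane at distance $m$ from the origin, all components of $u$ are at most $h_m$ and tend to zero. Hence $u\in X\setminus\ell^2$ and $\gamma_\pm u=0$. The conclusion of Theorem 2(b) would force $u\in E_z\subset\ell^2$, so it fails.

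Since $\|C(x)-I\|<1$, condition (D) holds. Hypothesis $(\mathrm H_{3/4})$ also holds, so $U$ has no eigenvalues by Theorem 1.

Suppose the resolvent were uniformly bounded from $\mathcal B$ to $\mathcal B^*$. Letting $\zeta\to1$, we would get
$$\|v\|_{\mathcal B^*}\le K\|(U-1)v\|_{\mathcal B}$$
for all finitely supported $v$. Take $v=\chi_Nu$, where $\chi_N(x)=\min\{1,\max\{0,2-|x|/N\}\}$. Then
$$((U-1)v)_p(x)=(\chi_N(x-p)-\chi_N(x))\,u_p(x).$$
This sequence is supported in $\{|x|\le2N+1\}$, and the factor in parentheses is at most $1/N$ in modulus. Therefore
$$\|(U-1)v\|_{\mathcal B}^2\le KN\|(U-1)v\|_{\ell^2}^2\le\frac KN\sum_{n\le2N+1}s_n(u)^2\longrightarrow0 .$$
This contradicts $\|v\|_{\mathcal B^*}\ge|u(0)|>0$.

**(c)** Put $h_1=1$ and define recursively
$$\tau_n=\begin{cases}\min(b_n,\varepsilon)&\text{if }h_n\ge n^{-1/2},\\0&\text{otherwise,}\end{cases}\qquad h_{n+1}=h_n\,\frac{1-\tan(\tau_n/2)}{1+\tan(\tau_n/2)}.$$
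Then (16) holds, and $h_n/2\le h_{n+1}\le h_n$. Induction gives $h_n\ge\frac12n^{-1/2}$.

Also $h_n\to0$. Otherwise $\tau_n=\min(b_n,\varepsilon)$ for all large $n$. Then $\sum\tau_n=\infty$, and the recursion would force $h_n\to0$ after all.

Define $u$ by (15) for $x$ on the first axis and $p=\pm e_1$, and by zero elsewhere. At $x=np$ with $p=\pm e_1$ and $n\ge1$, let $C(x)$ rotate the coordinate pair $(p,-p)$ through $\tau_n$. Elsewhere let $C(x)=I$. Then $Uu=u$ and $\|C(x)-I\|\le\min(b_{|x|},\varepsilon)$.

The solution $u$ is supported on one line and tends to zero along it, so $u\in X$ and $\gamma_\pm u=0$. Since $h_n\ge\frac12n^{-1/2}$, it is not in $\ell^2$. ∎
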